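\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Moderate deviations for the travelling salesman tour\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length of the shortest tour through $n$ uniform random points of a
$d$-dimensional cube is shown to satisfy a moderate deviation principle, for
every $d\ge2$. All relative deviations that tend to zero more slowly than
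$n^{-1/d}$ are covered. The rate function is quadratic on each half-line. No
locality of the optimal tour is assumed. Both fixed and Poisson samples are
considered.
\end{abstract}

\section*{Introduction}

The length of the shortest tour through $n$ independent uniform points of
$[0,1]^d$ is asymptotic to $\be n^{(d-1)/d}$ \cite{BHH}. How unlikely is a
small relative deviation $x$ from the mean? Its probability is
$O(\E^{-cnx^2})$ \cite{RT}, \cite[Ch.~2]{St}, and in the plane there is a lower
bound of the same shape \cite{Rh}. For fixed $x$ and a Poisson sample there is a
large deviation principle \cite{SY}. None of these results shows that the
exponent is asymptotic to a constant times $nx^2$. The moderate deviation
principles of geometric probability, such as \cite{BESY}, need a locality
property (stabilization) that is not available for optimal tours. Even the
central limit theorem was a long-standing problem \cite[Sect.~5]{Cha}. Recently
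Su \cite{Su} proved it for $d=2$. For $d\ge3$ it appears to remain open; there,
cutting the cube changes the length by much more than a standard deviation.

This work proves that the exponent is asymptotic to $-nx^2/(2\si_\pm^2)$
whenever $n^{-1/d}\ll x\ll1$, in every dimension, with one constant for each
tail. In the plane this is the whole range of moderate deviations, and the two
constants coincide. For $d\ge3$ two things are \emph{not} proved: equality of
the constants, and exact asymptotics for $x=O(n^{-1/d})$. For a Poisson sample we
show that the former would imply the latter, as well as a central limit theorem.

The scheme comes from Tsirelson \cite{Ts}. The system is cut into independent
pieces; the defect of this surgery has an exponential moment and is absorbed by
H\"older's inequality with an exponent close to $1$; the losses are summed over
dyadic scales. In \cite{Ts} the defect is of order one, and the inductiondescends to a piece so small that Taylor's formula applies. Here the defect is
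of surface order, and the descent stops far too early. So we run the induction
over the parameter of the exponential moment instead of the size. It rests on
the fact that a minimum over tours is nearly concave in the positions of the
points. For exactly concave functions of a Gaussian vector, the monotonicity that
we need follows from a theorem of W.-K.~Chen \cite{Chen}. The main obstacle is
that the numbers of points in different regions are discrete variables. It is
removed by a deformation argument.

\section{Tours and samples}\label{s1}

Throughout, $d\ge2$ and $\al=(d-1)/d$. The positive constants $C,c$ and the
constants in $O(\cdot)$ depend on $d$ only and may change from line to line.
Cubes are closed and parallel to the axes, and $|B|$ is the volume of $B$. We
ignore the null events on which a random point falls on a face of a given cube.

For a finite $X\subset\R^d$ let $T(X)$ be the length of a shortest closed curve
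through $X$; it is $0$ if $\#X\le1$. We use the following elementary bounds (see
\cite{St,Yu}):
\begin{gather}
T(X)\le T(X\cup Y)\le T(X)+T(Y)+2\dist(X,Y)\quad\text{for }X,Y\ne\emptyset\,;
 \label{1.1}\\
T(X)\le Cr\,(\#X)^{(j-1)/j}\quad\text{if $X$ is in a $j$-dimensional cube of
 side $r$}\,;\label{1.2}\\
T(X)\le C(\#X+M)\quad\text{if $X$ is in a connected union of $M$ unit cubes}\,.
 \label{1.3}
\end{gather}

A \emph{sample} consists of independent, identically distributed points. Suppose
that their density is at least $\frac12r^{-d}$ on a cube of side $r$. Then the
mean distance from a given point of the cube to a sample of size $l\ge1$ is at
most $Cr(l+1)^{-1/d}$. By \eqref{1.1}, this bounds the mean cost of inserting one
more point. Such costs are added up by the inequality
\begin{equation}\label{1.4}
\sum_{\min(k,k')\le l<\max(k,k')}(l+1)^{-1/d}\le C|k'-k|\,k^{-1/d}
\qquad(k\ge1,\ k'\ge0)\,.
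\end{equation}
In particular, replacing the sample size $k$ by a Poisson variable of mean $k$
changes the mean tour length by $O(rk^{1/2-1/d})$.

Let $T_n$ be the tour length of a uniform sample of size $n$ in $[0,1]^d$. Let
$F_L$ be the tour length, and $N_L$ the number, of the points of a Poisson
process of intensity $1$ in $Q_L=[0,L]^d$. By the theorem of Beardwood, Halton
and Hammersley \cite{BHH}, $n^{-\al}\,\Ex T_n$ and $L^{-d}\,\Ex F_L$ converge to
the same constant $\be$. We put
\[
a=\al\be\,,\qquad H_L=F_L-aN_L\,;
\]
the subtracted term accounts for the fluctuation of the sample size. By
\eqref{1.3},
\begin{equation}\label{1.5}
|H_L|\le C(N_L+L^d)\quad\text{for }L\ge1\,.
\end{equation}
For a random variable $U$ and $\la\ne0$ we write
\[
q(U,\la)=\frac2{\la^2}\ln\Ex\E^{\la(U-\Ex U)}\,,\qquad
q_L(\la)=L^{-d}q(H_L,\la)\,.
\]

\section{The result}\label{s2}

\begin{theorem}\label{T1}
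For every $d\ge2$ there exist constants $0<\si_+\le\si_-<\infty$ such that

\noindent(a) as $\la\to0\pm$ and $n^{1/d}|\la|\to\infty$,
\[
\frac1{n\la^2}\ln\Ex\exp\bigl(\la(n^{1/d}T_n-\be n)\bigr)\to\frac{\si_\pm^2}2\,;
\]

\noindent(b) if $d=2$ then $\si_+=\si_-$, and this is the standard deviation of
the normal limit law of $T_n-\Ex T_n$.
\end{theorem}

\begin{theorem}\label{T2}
With the same constants,

\noindent(a) $q_L(\la)\to\si_\pm^2$ as $\la\to0\pm$ and $L|\la|\to\infty$;

\noindent(b) as $L\to\infty$ and $\la\to0$ in an arbitrary way, all limit points
of $q_L(\la)$ and of $L^{-d}\Var H_L$ belong to $[\si_+^2,\si_-^2]$.
\end{theorem}

The function equal to $\si_\pm^2u^2/2$ for $\pm u\ge0$ is differentiable on
$\R$. Hence the G\"artner--Ellis theorem \cite[Sect.~2.3]{DZ} turns Theorem
\ref{T1}(a) into tail asymptotics: if $x\to0+$ and $n^{1/d}x\to\infty$, then
\begin{gather*}
\frac1{nx^2}\ln\mathbb P\bigl(T_n>(\be+x)n^{(d-1)/d}\bigr)\to-\frac1{2\si_+^2}\,,\\
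\frac1{nx^2}\ln\mathbb P\bigl(T_n<(\be-x)n^{(d-1)/d}\bigr)\to-\frac1{2\si_-^2}\,.
\end{gather*}
If $\si_+=\si_-$, then Theorem \ref{T2}(b) gives moderate deviations of $H_L$ on
all scales, and (for $\la=uL^{-d/2}$) its asymptotic normality.

The central limit theorem of \cite{Su} is used only for Theorem \ref{T1}(b).

\section{Surgery}\label{s3}

Cutting and patching tours is classical, see \cite{Yu}. We need a version in
which the error does not depend on the points outside the cube.

\begin{lemma}\label{L3.1}
Let $B$ be a cube of side $r$ with centre $z$, let $X$ be a nonempty finite
subset of its interior, $Y$ a finite set disjoint from $B$, and $0<w\le r$. Put
\[
R=r^{d-1}w^{2-d}+w\cdot\#\{x\in X:\dist(x,\partial B)\le w\}\,.
\]
Then
\[
\bigl|T(X\cup Y)-T(X)-T(Y\cup\{z\})\bigr|\le CR\,.
\]
Further, take a shortest polygon through $X\cup Y$ and cut each edge joining $X$
to $Y$ at its point on $\partial B$. The resulting arcs that contain points of
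$X$ (the \emph{inner arcs}; the whole polygon if $Y=\emptyset$) have total length
at most $T(X)+CR$.
\end{lemma}

\begin{proof}
We may assume $Y\ne\emptyset$. Note that $r\le R$. By \eqref{1.1},
\begin{equation}\label{3.2}
T(X\cup Y)\le T(X)+T(Y\cup\{z\})+Cr\,.
\end{equation}
Orient the polygon, and let $M$ be the number of its edges that go from $Y$ to
$X$. Consider two such edges, $y\to x$ and $y'\to x'$, with $x,x'$ at distance
more than $w$ from $\partial B$. Write $y=\zeta-su$ and $x=\zeta+tu$, where
$\zeta\in\partial B$, $|u|=1$, $s>0$, $t>w$; similarly for $y',x'$. Suppose that
$|\zeta-\zeta'|<w/2$ and $|u-u'|\le1$. Then $|tu-t'u'|\le\max(t,t')$, so
\[
|y-y'|+|x-x'|\le2|\zeta-\zeta'|+s+s'+\max(t,t')<s+t+s'+t'\,.
\]
Replacing the two edges by $yy'$ and $xx'$ would thus give a shorter tour, which
is impossible. By the pigeonhole principle there are at most $C(r/w)^{d-1}$ such
edges. Hence $wM\le CR$.

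The set $Z$ of cut points lies on $\partial B$ and has at most $2M$ elements. By
\eqref{1.1}, \eqref{1.2} and Young's inequality,
\[
T(Z)\le CrM^{(d-2)/(d-1)}\le C(r^{d-1}w^{2-d}+wM)\le CR\,.
\]
Let $I$ be the total length of the inner arcs and $I'$ that of the other arcs, so
that $I+I'=T(X\cup Y)$. Adjoin to the inner arcs a shortest closed curve through
$Z$, and double some of its pieces so as to make all degrees even. The resulting
multigraph is connected, hence Eulerian. Therefore $T(X)\le I+2T(Z)$. In the same
way $T(Y\cup\{z\})\le I'+2T(Z)+Cr$. The sum of these two inequalities, together
with \eqref{3.2}, gives the first claim. The second of them, together with
\eqref{3.2}, gives the bound on $I$.
\end{proof}

\begin{lemma}\label{L3.3}
Let a cube containing $X$ be divided into equal cubes $B_i$ of side $r\ge1$, and
let $M_i$ be the number of points of $X\cap B_i$ within distance $1$ of
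$\partial B_i$. Then
\[
\Bigl|T(X)-\sum_iT(X\cap B_i)\Bigr|\le C\sum_i(r^{d-1}+M_i)\,.
\]
\end{lemma}

\begin{proof}
Adding all the centres to $X$ changes $T(X)$ and the sum by $O(r)$ per cube. Now
apply Lemma \ref{L3.1} with $w=1$ to the cubes one after another. Each time the
content of a cube is replaced by its centre. What remains at the end is the tour
through the centres, whose length is $O(r)$ per cube.
\end{proof}

It follows that $|\Ex F_{kL}-k^d\,\Ex F_L|\le Ck^dL^{d-1}$ for $L\ge1$ and
$k=1,2,\dots$ Letting $k\to\infty$ we recover a known estimate (cf.\ \cite{Al}),
\begin{equation}\label{3.4}
\Ex F_L=\be L^d+O(L^{d-1})\,.
\end{equation}
It holds trivially for $0.1\le L\le1$ as well.

\begin{lemma}\label{L3.5}
Let $B,r,z,Y$ be as in Lemma \ref{L3.1}, and let $B'\subset B$ be a concentric
cube with $|B'|\ge|B|/8$. Let $\rho$ be a probability density on $B$, constant on
$B'$ and on $B\setminus B'$, with $\frac12\le r^d\rho\le2$. If $X$ is a sample of
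size $k\ge1$ from $\rho$, then
\[
\Ex T(X\cup Y)=T(Y\cup\{z\})+\be k^\al\int_B\rho^\al+O(rk^{(d-2)/d})\,,
\]
and the mean total length of the inner arcs is at most $Crk^\al$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. For $w=k^{-1/d}/3$ we have $\Ex R\le Ck^{(d-2)/d}$. So
Lemma \ref{L3.1} and \eqref{1.2} give the last claim, and reduce the first to the
case $Y=\emptyset$. Since $k^{1/2-1/d}\le k^{(d-2)/d}$, we may replace the sample
by a Poisson process of intensity $k\rho$. Denote the two values of this
intensity by $\mu'$ (on $B'$) and $\mu$.

Let $e(D,\mu)$ be the mean tour length of a Poisson process of intensity $\mu$ in
a cube $D$. Add the point $z$, at cost $O(1)$, and apply Lemma \ref{L3.1} to
$B'$. Do this both for our process and for the process of constant intensity
$\mu$ on $B$. The outer terms have the same mean in the two cases, so the
required expectation is
\[
e(B,\mu)+e(B',\mu')-e(B',\mu)+O(k^{(d-2)/d})\,.
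\]
By \eqref{3.4} and scaling, each term here is of the form
$e(D,\mu)=\be\mu^\al|D|+O(k^{(d-2)/d})$.
\end{proof}

\section{A deformation argument}\label{s4}

Lemma \ref{L3.5} detects a change of the density only if the effect exceeds the
surface error. We need to control much smaller changes. This is possible because
the mean length is semiconcave along a deformation, so that its slope can be read
off from large displacements.

\begin{lemma}\label{L4.1}
Let $B$ be a cube of side $r$, $Y$ a finite set disjoint from $B$, $k\ge1$ and
$s\in[\frac14,\frac34]$. For $|t|\le\frac18$ let $\rho_t$ be the probability
density that spreads mass $s$ uniformly over the concentric cube of volume
$(s+t)|B|$, and mass $1-s$ uniformly over the rest of $B$. Let $h(t)=\Ex
T(X_t\cup Y)$, where $X_t$ is a sample of size $k$ from $\rho_t$. Then
\[
|h(t)-h(0)|\le Crk^\al\,|t|\,\bigl(|t|+k^{-1/(2d)}\bigr)\quad\text{for }
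|t|\le\tfrac1{32}\,.
\]
\end{lemma}

\begin{proof}
Let $B=[-\frac12,\frac12]^d$. We have
\[
\int\rho_t^\al=s^\al(s+t)^{1/d}+(1-s)^\al(1-s-t)^{1/d}=1+O(t^2)\,,
\]
so Lemma \ref{L3.5} gives
\begin{equation}\label{4.2}
|h(t)-h(0)|\le Ck^\al(t^2+k^{-1/d})\quad\text{for }|t|\le\tfrac18\,.
\end{equation}

Put $v(x)=(2\|x\|_\infty)^d$ and
\[
\gamma(x)=\min\Bigl(\frac1s,\ \frac{1-v(x)}{(1-s)v(x)}\Bigr)\,,\qquad
\Psi_t(x)=\bigl(1+t\gamma(x)\bigr)^{1/d}x\,.
\]
The function $\gamma$ is Lipschitz, takes values in $[0,4]$ and vanishes on
$\partial B$. The map $\Psi_t$ preserves the rays from the origin and sends $v$
to $v+t\min\bigl(\frac vs,\frac{1-v}{1-s}\bigr)$. Thus it is a bi-Lipschitz
bijection of $B$ (uniformly in $s,t$) that fixes $\partial B$ pointwise and
carries the uniform density to $\rho_t$. We take $X_t=\Psi_t(X_0)$. Taylor's
formula in $t$ gives, with $\theta=t'-t$,
\[
\Psi_{t'}\circ\Psi_t^{-1}=\mathrm{id}+\theta u_t+\theta^2u_{t,t'}\,,
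\]
where $u_t$ and $u_{t,t'}$ are Lipschitz with constant $C$.

Take a shortest polygon through $X_t\cup Y$. Apply this map to its inner arcs and
leave the other arcs in place. We obtain a closed curve through $X_{t'}\cup Y$.
Parametrize the inner arcs by arc length and use the inequality $|e+y|\le1+e\cdot
y+\frac12|y|^2$, valid for unit vectors $e$. If $I$ is the length of the inner
arcs, we find that the length grows by at most $\theta\ell+C\theta^2I$, where
$\ell$ does not depend on $t'$ and $|\ell|\le CI$. Since $\Ex I\le Ck^\al$, there
are numbers $\ell_t$ such that
\begin{equation}\label{4.3}
h(t')\le h(t)+(t'-t)\ell_t+Ck^\al(t'-t)^2\quad\text{for }|t|,|t'|\le\tfrac18\,.
\end{equation}

For $|t|\le\frac1{32}$ take $t'=t\pm\de$ with $\de=|t|+\frac1{16}k^{-1/(2d)}$. By
\eqref{4.2}, $|h(t')-h(t)|\le Ck^\al\de^2$. Hence \eqref{4.3} gives $|\ell_t|\le
Ck^\al\de$. Finally, apply \eqref{4.3} to the pairs $(0,t)$ and $(t,0)$.
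\end{proof}

\section{Adding points to a block}\label{s5}

Let $\kappa=1/(8d)$. The next lemma says that, whatever lies outside a large
cube, the mean length is linear in the number of points inside. The error is much
smaller than the typical fluctuation of that number.

\begin{lemma}\label{L5.1}
Let $B$ be a cube of side $K$ and volume $m\ge m_0(d)$, let $J=m^{1/2+\kappa}$,
and let $Y$ be a finite set disjoint from $B$. Put $f(k)=\Ex T(X_k\cup Y)$, where
$X_k$ is a uniform sample of size $k$ in $B$. If $k$ and $k+j$ belong to
$[m-J,m+J]$, then
\[
|f(k+j)-f(k)-aj|\le Cm^{1/2-\kappa}\,.
\]
\end{lemma}

\begin{proof}
We may assume $j>0$. The plan is to squeeze the $j$ extra points into a small
cube, where their cost exceeds the surface error. Let $B_i$ be the concentric
cube of volume $2^{-i}m$. Choose $i_*$ so that $V=|B_{i_*}|$ lies between
$m^{1/2+3\kappa}$ and $2m^{1/2+3\kappa}$, and let $r=V^{1/d}$. Note that $j/V\le
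2m^{-2\kappa}$ is small.

\emph{Squeezing.} Let $h_i$ be the mean of $T(X\cup Y)$ for a sample $X$ of size
$k+j$ from the density
\[
\frac1{k+j}\Bigl(\frac km\,\mathbf 1_B+\frac j{|B_i|}\,\mathbf 1_{B_i}\Bigr)\,.
\]
Thus $h_0=f(k+j)$. The densities for $i$ and $i+1$ agree outside $B_i$. Condition
on the sample points outside $B_i$, and let $k'$ be the number of the remaining
points. They are uniform in $B_i$ in the first case. In the second case they have
the density $\rho_t$ of Lemma \ref{L4.1}, with
\[
s=\frac{k|B_i|/(2m)+j}{k|B_i|/m+j}\,,\qquad t=\frac12-s\,,\qquad
|t|\le\frac j{|B_i|}\,.
\]
For $i<i_*$ we have $\Ex k'\le3|B_i|$. So Lemma \ref{L4.1} and Jensen's
inequality give $|h_{i+1}-h_i|\le Cj\bigl(j/|B_i|+|B_i|^{-1/(2d)}\bigr)$; the
case $k'=0$ contributes nothing. Summing the geometric series,
\begin{equation}\label{5.2}
|f(k+j)-h_{i_*}|\le Cj\bigl(j/V+r^{-1/2}\bigr)\,.
\end{equation}

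\emph{Fixing the number of extra points.} The sample that defines $h_{i_*}$
consists of $j'$ uniform points of $B_{i_*}$ and $k+j-j'$ uniform points of $B$,
where $j'$ is binomial with mean $j$. Let $g$ be the mean length given $j'=j$.
Moving one point from one group to the other, while $l$ other points stay in the
second group, changes the mean by at most $CK(l+1)^{-1/d}$. By \eqref{1.4},
\begin{equation}\label{5.3}
|h_{i_*}-g|\le C\,\Ex|j'-j|\le C\sqrt j\,.
\end{equation}

\emph{The small cube.} Now $g-f(k)$ is the mean cost of adding $j$ uniform points
of $B_{i_*}$ to $X_k\cup Y$. Condition on $X_k\setminus B_{i_*}$, and let
$l=\#(X_k\cap B_{i_*})$. The event $l<V/2$ has probability at most $\E^{-cV}$,
and the cost never exceeds $CKm$, so this event contributes $O(1)$. For $l\ge
V/2$, by Lemma \ref{L3.5}, the conditional mean cost is
\[
\be r\bigl((l+j)^\al-l^\al\bigr)+O\bigl(r(l+j)^{(d-2)/d}\bigr)\,.
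\]
The first term equals
\[
a\int_l^{l+j}(x/V)^{-1/d}\,\mathrm dx=aj+O\bigl(j(|l-V|+j)/V\bigr)\,.
\]
Since $\Ex|l-V|\le C(VJ/m+\sqrt V)$, we get
\begin{equation}\label{5.4}
|g-f(k)-aj|\le C\bigl(r^{d-1}+j^2/V+jJ/m+jV^{-1/2}\bigr)\,.
\end{equation}

All terms on the right of \eqref{5.2}--\eqref{5.4} are $O(m^{1/2-\kappa})$.
Indeed, $j^2/V\le4m^{1/2-\kappa}$; further,
\[
jV^{-1/2}\le jr^{-1/2}\le2m^{1/2+\kappa-1/(4d)}\,,\qquad
r^{d-1}\le2m^{1/2+3\kappa-1/(2d)}\,,
\]
and both exponents equal $1/2-\kappa$. The terms $\sqrt j$ and $jJ/m$ are
smaller.
\end{proof}

\section{Two general lemmas}\label{s6}

The first lemma is the H\"older step of \cite[Sect.~8]{Ts}, in the form needed
here.

\begin{lemma}\label{L6.1}
Let $U,U'$ be integrable random variables with $\ln\Ex\exp(|U-U'|/s)\le\de$. If
$p>1$ and $0<|\la|s\le1-1/p$, then
\[
\ln\Ex\E^{\la U}\le\frac1p\ln\Ex\E^{p\la U'}+|\la|s\de\,,\qquad
q(U,\la)\le p\,q(U',p\la)+\frac{4s\de}{|\la|}\,.
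\]
\end{lemma}

\begin{proof}
Let $p^*=p/(p-1)$. Since $p^*|\la|s\le1$, Jensen's inequality gives
$\ln\Ex\exp(p^*|\la||U-U'|)\le p^*|\la|s\de$. H\"older's inequality now yields
the first claim. The second follows from it, because $|\Ex U-\Ex U'|\le s\de$.
\end{proof}

The second lemma extends the monotonicity implied by \cite{Chen} from concave to
semiconcave functions. We use the formula of Bou\'e and Dupuis \cite{BD}: if $W$
is a standard Brownian motion in $\R^M$ and $G$ is bounded and measurable, then
\[
\ln\Ex\E^{G(W_1)}=\sup_u\Ex\Bigl(G\Bigl(W_1+\int_0^1u_t\,\mathrm dt\Bigr)
-\frac12\int_0^1|u_t|^2\,\mathrm dt\Bigr)\,,
\]
the supremum being over progressively measurable $u$ with
$\Ex\int_0^1|u_t|^2\,\mathrm dt<\infty$.

\begin{lemma}\label{L6.2}
Let $G:\R^M\to\R$ be bounded and $b$-Lipschitz, and let $G(x)-\frac12A|x|^2$ be
concave, $A\ge0$. Let $\xi$ be a standard Gaussian vector. Then, for nonzero
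$\la<\la'$,
\[
q(G(\xi),\la')\le q(G(\xi),\la)+4Ab^2(\la'-\la)\,.
\]
\end{lemma}

\begin{proof}
Apply the formula to $\la G$, substitute $u=\la v$, and put $\bar
v=\int_0^1v_t\,\mathrm dt$. For either sign of $\la$ we get
\[
q(G(\xi),\la)=\sup_v\Ex\Bigl(2\,\frac{G(W_1+\la\bar v)-G(W_1)}\la
-\int_0^1|v_t|^2\,\mathrm dt\Bigr)\,.
\]
The expectation vanishes for $v=0$. By the Lipschitz condition it is negative
when $\Ex\int|v_t|^2\,\mathrm dt>4b^2$. So we may restrict the supremum to
$\Ex\int|v_t|^2\,\mathrm dt\le4b^2$, and then $\Ex|\bar v|^2\le4b^2$. By
concavity, for all $x,y\in\R^M$ the function
\[
\la\mapsto2\,\frac{G(x+\la y)-G(x)}\la-A\la|y|^2
\]
is nonincreasing on $\R\setminus\{0\}$. Take $x=W_1$ and $y=\bar v$.
\end{proof}

\section{Approximate monotonicity}\label{s7}

We begin with a lower bound. It will allow us to treat additive errors as
multiplicative ones.

\begin{lemma}\label{L7.1}
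$q_L(\la)\ge c$ for $L\ge1$ and $0<|\la|\le1$.
\end{lemma}

\begin{proof}
Let $B$ be a unit cube. Consider configurations of $k$ points in its concentric
cube of side $1/3$. For them, Lemma \ref{L3.1} with $w=1/4$ has an error bounded
independently of $k$. If $k$ is a large constant, then some of these
configurations have a very long tour (a grid), and others have a very short one
(a cluster). As $T$ is continuous, there are two sets $E,E'$ of such
configurations, each of positive Poisson probability, with
\[
T(X\cup Y)-T(X'\cup Y)\ge2\quad\text{for all }X\in E,\ X'\in E'\text{ and all
$Y$ outside $B$}\,.
\]

Reveal the process in $\lfloor L\rfloor^d$ unit cubes of $Q_L$, one at a time,
and let $\Delta_i$ be the corresponding martingale differences of $H_L$. Given
the past, either $\Delta_i\ge1$ throughout $E$, or $\Delta_i\le-1$ throughout
$E'$. Since $\E^y\ge1+y+\frac13\min(y^2,1)$, the conditional mean of
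$\E^{\la\Delta_i}$ is at least $1+c\la^2$. By Jensen's inequality,
\[
\Ex\E^{\la(H_L-\Ex H_L)}\ge\Ex\E^{\la\sum\Delta_i}\ge(1+c\la^2)^{\lfloor
L\rfloor^d}\,.\qedhere
\]
\end{proof}

Put $\tau=1/(40d)$.

\begin{lemma}\label{L7.2}
Let $0<\eps\le\eps_0(d)$ and $L\ge\eps^{-1/(10d)}$. If
$|\la|,|\la'|\in[\eps/4,\eps]$ and $\la'-\la\ge\eps/4$, then
\[
q_L(\la')\le(1+C\eps^\tau)\,q_L(\la)\,.
\]
\end{lemma}

\begin{proof}
Divide $Q_L$ into equal cubes (blocks) whose side $K$ lies between
$\eps^{-1/(10d)}$ and $2\eps^{-1/(10d)}$. Their volume $m$ is of order
$\eps^{-1/10}$, so $m^{-2\kappa}\le\eps^\tau$. Let $p=1+\sqrt\eps$. Below, $\mu$
is any number with $\eps/8\le|\mu|\le2\eps$, and $x\lesssim y$ means $x\le
y+C\eps^\tau L^d$.

\emph{Step 1: truncating the counts.} In each block $B$ take an infinite uniform
sample and an independent Poisson variable $N_B$ of mean $m$. The first $N_B$
points of each block form the Poisson process. Let $\tilde N_B$ be the integer
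nearest to $N_B$ in $[m-J,m+J]$, where $J=m^{1/2+\kappa}$. Let $\tilde X$ consist
of the first $\tilde N_B$ points of each block, and let $\tilde H=T(\tilde
X)-a\,\#\tilde X$.

The union of the two configurations meets every block. Hence it can be built from
either of them by inserting points one by one, each at cost at most $CK$. Thus
\[
|H_L-\tilde H|\le CK\sum_B|N_B-\tilde N_B|\,.
\]
From $\Ex\exp(2|N_B-m|/\sqrt m)\le C$ we get $\Ex\exp(|N_B-\tilde N_B|/\sqrt
m)\le1+C\exp(-m^\kappa)$. So Lemma \ref{L6.1} applies with $s=CK\sqrt m$ and
$\de=C\exp(-m^\kappa)L^d$, and gives
\begin{equation}\label{7.3}
q(H_L,\mu)\lesssim p\,q(\tilde H,p\mu)\,,\qquad
q(\tilde H,\mu)\lesssim p\,q(H_L,p\mu)\,.
\end{equation}

\emph{Step 2: freezing the counts.} Let $\Ex^*$ and $q^*$ denote $\Ex$ and $q$
computed conditionally on all the $\tilde N_B$, and let
\[
\Gamma=\mu^{-1}\ln\Ex^*\E^{\mu\tilde H}\,.
\]
We claim that changing one $\tilde N_B$ changes $\Gamma$ by at most
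$Cm^{1/2-\kappa}$.

Fix the configuration $Y$ of the other blocks, and let $X_k$ and $f$ be as in
Lemma \ref{L5.1}. For $k\in[m-J,m+J]$, the variable $T(X_k\cup Y)$ ranges over an
interval of length at most $CKm$. By Hoeffding's lemma,
\[
\mu^{-1}\ln\Ex\E^{\mu(T(X_k\cup Y)-ak)}=f(k)-ak+O(\eps K^2m^2)\,,
\]
and $\eps K^2m^2\le C$. By Lemma \ref{L5.1}, the left side varies with $k$ by at
most $Cm^{1/2-\kappa}$, uniformly in $Y$. Exponentiating and integrating over $Y$
proves the claim.

There are $L^d/m$ counts, and they are independent. So the bounded differences
inequality gives $0\le q(\Gamma,\mu)\le Cm^{-2\kappa}L^d$. On the other hand,
$\Ex\E^{\mu\tilde H}=\Ex\E^{\mu\Gamma}$, and therefore $q(\tilde
H,\mu)=q(\Gamma,\mu)+\Ex q^*(\tilde H,\mu)$. Thus
\begin{equation}\label{7.4}
\Ex q^*(\tilde H,\mu)\le q(\tilde H,\mu)\lesssim\Ex q^*(\tilde H,\mu)\,.
\end{equation}

\emph{Step 3: smoothing short edges.} Fix the counts; there are at most $2m$
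points in each block. Let $\eta=\sqrt\eps$, and define $\chi(x)=|x|$ for
$|x|\ge\eta$, and $\chi(x)=(|x|^2+\eta^2)/(2\eta)$ otherwise. The gradient of
$\chi$ is bounded by $1$ and is $(1/\eta)$-Lipschitz. Let $G$ be the minimal cost
of a cyclic ordering of $\tilde X$, when an edge $xy$ costs $\chi(x-y)$.

Enumerate the points, and let $S$ be the number of those lying within distance
$\eta$ of an earlier one. Every tour has at most $2S$ edges shorter than $\eta$,
so $0\le G-T(\tilde X)\le\eta S$. Given the earlier points, each point is counted
in $S$ with probability at most $C\eta^d$. Hence $\ln\Ex^*\E^S\le C\eta^dL^d$.
Since $\eta^{d+1}/\eps\le\sqrt\eps$, Lemma \ref{L6.1} gives
\begin{equation}\label{7.5}
q^*(\tilde H,\mu)\lesssim p\,q^*(G,p\mu)\,,\qquad
q^*(G,\mu)\lesssim p\,q^*(\tilde H,p\mu)\,.
\end{equation}

\emph{Step 4: concavity.} Write each coordinate of each point as a constant plus
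$K\Phi(\xi_i)$, where $\Phi$ is the normal distribution function and the $\xi_i$
are independent standard Gaussian variables. Every point is an end of two edges,
and $\Phi',\Phi''$ are bounded. So the cost of any fixed cyclic ordering, as a
function of $\xi$, is $b$-Lipschitz with $b^2=CK^2L^d$, and becomes concave after
subtracting $\frac12A|\xi|^2$ with $A=CK^2/\eta$. Both properties pass to the
minimum $G$. For small $\eps$ we have $\la/p^2<p^2\la'$. Also, $Ab^2\eps\le
CK^4\sqrt\eps\,L^d\le C\eps^{3/10}L^d$. By Lemma \ref{L6.2},
\begin{equation}\label{7.6}
q^*(G,p^2\la')\lesssim q^*(G,\la/p^2)\,.
\end{equation}

Combining \eqref{7.3}--\eqref{7.6},
\begin{multline*}
q(H_L,\la')\lesssim p\,\Ex q^*(\tilde H,p\la')\lesssim p^2\,\Ex q^*(G,p^2\la')\\
\lesssim p^2\,\Ex q^*(G,\la/p^2)\lesssim p^3\,\Ex q^*(\tilde H,\la/p)
\lesssim p^4q(H_L,\la)\,.
\end{multline*}
Divide by $L^d$ and use Lemma \ref{L7.1}.
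\end{proof}

\begin{lemma}\label{L7.7}
Let $L^{-10d}\le\mu\le\eps/2$ and $\eps\le\eps_0$. Then in the list
\[
q_L(\eps)\,,\quad q_L(\mu)\,,\quad q_L(-\mu)\,,\quad q_L(-\eps)
\]
each number is at most $1+C\eps^\tau$ times any later one.
\end{lemma}

\begin{proof}
Join $\eps$ to $\mu$ by a geometric progression $\eps=\eps_1>\dots>\eps_j=\mu$
with $\eps_i/\eps_{i+1}\in[2,4]$. Apply Lemma \ref{L7.2} to consecutive terms of
the sequence $\eps_1,\dots,\eps_j,-\eps_j,\dots,-\eps_1$. The total loss is at
most $\prod_i(1+C\eps_i^\tau)^2\le1+C\eps^\tau$.
\end{proof}

\section{Asymptotic exponential moments}\label{s8}

\textsc{Poisson sample}

\smallskip

We prove Theorem \ref{T2}. Let $\bar q(\la)=\limsup_{L\to\infty}q_L(\la)$. By
\eqref{1.5}, $\bar q(-\eps_0)<\infty$. Lemma \ref{L7.7} holds for $\bar q$ with
no lower restriction on $\mu>0$. Together with Lemma \ref{L7.1}, this shows that
$c\le\bar q\le C$ near $0$. Letting first $\mu\to0$ and then $\eps\to0$ we get
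\[
\limsup_{\la\to0+}\bar q(\la)\le\liminf_{\la\to0+}\bar q(\la)\,,\qquad
\limsup_{\la\to0-}\bar q(\la)\le\liminf_{\la\to0-}\bar q(\la)\,.
\]
So the limits $\si_\pm^2=\bar q(0\pm)$ exist. By the middle comparison of Lemma
\ref{L7.7}, $0<\si_+\le\si_-<\infty$.

Now let $L'\ge L\ge1$ and $k=\lfloor L'/L\rfloor$. Divide $Q_{kL}$ into $k^d$
cubes of side $L$. They give independent copies of $H_L$; let $U$ be their sum.
By Lemma \ref{L3.3}, \eqref{1.1} and \eqref{1.3},
\[
|H_{L'}-U|\le C\bigl(k^dL^{d-1}+L(L')^{d-1}+M\bigr)\,,
\]
where $M$ is the number of points that lie outside $Q_{kL}$ or within distance
$1$ of a face of a small cube. As $M$ is Poisson, Lemma \ref{L6.1} applies with
$s=C$ and $\de=C\bigl((L')^d/L+L(L')^{d-1}\bigr)$. Use it in both directions,
divide by $(L')^d$ and let $L'\to\infty$. For every $p>1$ and $0<|\la|\le
c(1-1/p)$ we obtain
\[
\bar q(\la)\le p\,q_L(p\la)+\frac C{L|\la|}\,,\qquad
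q_L(\la)\le p\,\bar q(p\la)+\frac C{L|\la|}\,.
\]
Thus, as $\la\to0\pm$ and $L|\la|\to\infty$, all limit points of $q_L(\la)$ lie
in $[\si_\pm^2/p,\,p\si_\pm^2]$. Letting $p\to1$ proves (a).

For $|\la|\ge L^{-3d}$, (b) follows from (a) and Lemma \ref{L7.7}, applied with
$\mu=|\la|$ and $\eps=\max(2|\la|,L^{-1/2})$. For $|\la|\le L^{-3d}$, by
\eqref{1.5}, the third derivative of $\ln\Ex\E^{\la H_L}$ is $O(L^{3d})$. Hence
$q(H_L,\la)=\Var H_L+O(1)$ on this interval. So the remaining cases, including
the variance, reduce to $\la=L^{-3d}$.

\medskip

\textsc{Fixed sample}

\smallskip

We prove Theorem \ref{T1}(a). Let $L=n^{1/d}$ and
\[
V_k=LT_k-ak-(\be-a)n\,,\qquad\psi_k(\la)=\ln\Ex\E^{\la V_k}\,.
\]
Then $V_n=n^{1/d}T_n-\be n$. If $N$ is an independent Poisson variable of mean
$n$, then $(V_N,N)$ is distributed as $(H_L-(\be-a)n,\,N_L)$.

\begin{lemma}\label{L8.1}
If $|k-n|\le n/2$, then $V_k$ and $V_n$ can be coupled so that
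\[
\ln\Ex\exp(|V_k-V_n|/C)\le|k-n|+L^{d-1}\,.
\]
\end{lemma}

\begin{proof}
Denote the two sizes by $k_1<k_2$, and let $j=k_2-k_1$. Order a uniform sample of
size $k_2$ in $Q_L$ by the norm $\|\cdot\|_\infty$. Let $r$ be the norm of point
number $k_1+1$, and put $v=L^d-r^d$. The first $k_1$ points, dilated by $L/r$,
form a uniform sample in $Q_L$. Since $1-r/L\le v/n$, by \eqref{1.2} the dilation
changes their tour length by at most $Cv$. By \eqref{1.1} and \eqref{1.3}, the
other $j$ points cost at most $C(j+v+L^{d-1})$.

Finally, $v/n$ is distributed as the $j$-th smallest of $k_2$ uniform variables
on $[0,1]$. It is dominated by the $j$-th smallest of $k_2$ standard exponential
variables, which is a sum of $j$ independent exponential variables with means at
most $1/k_1\le2/n$. So $\Ex\E^{v/4}\le2^j$.
\end{proof}

Let $\la\to0\pm$ and $L|\la|\to\infty$, and write $\si=\si_\pm$. Note that $1$ and
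$|\la|L^{d-1}$ are both $o(n\la^2)$. By Theorem \ref{T2}(a) and \eqref{3.4},
\begin{equation}\label{8.2}
\ln\Ex\E^{\la V_N}=\tfrac12\si^2n\la^2+o(n\la^2)\,.
\end{equation}
Fix $p>1$. By Lemmas \ref{L8.1} and \ref{L6.1}, for small $\la$ and $|k-n|\le
n/2$,
\begin{equation}\label{8.3}
\psi_k(\la)\le\tfrac1p\psi_n(p\la)+C|\la|\bigl(|k-n|+L^{d-1}\bigr)\,,
\end{equation}
and the same holds with $\psi_k$ and $\psi_n$ interchanged.

\emph{The upper bound.} The event $|N-n|\le\sqrt n$ has probability at least $c$,
and $\sqrt n\le L^{d-1}$. So the interchanged form of \eqref{8.3} gives
\[
\ln\Ex\E^{p\la V_N}\ge p\,\psi_n(\la)-o(n\la^2)\,.
\]
By \eqref{8.2}, $\limsup\psi_n(\la)/(n\la^2)\le p\si^2/2$.

\emph{The lower bound.} Fix $\de>0$. We first show that values of $N$ with
$|N-n|>\de|\la|n$ contribute little to \eqref{8.2}. Let $\nu$ be either
$\de|\la|$ or $-\de|\la|$, and put
\[
L'=L\E^{\nu/d}\,,\qquad\la'=\la\E^{-\nu/d}\,,\qquad
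\mu=\nu+a(\la-\la')=\nu(1+o(1))\,.
\]
The weight $\E^{\nu N_L}$ turns the intensity $1$ into $\E^\nu$, and a dilation
turns it back. Therefore
\[
\Ex\E^{\la H_L+\mu N_L}=\E^{n(\E^\nu-1)}\,\Ex\E^{\la'H_{L'}}\,.
\]
Apply Theorem \ref{T2}(a) and \eqref{3.4} to the right side, and recall that
$\be-a=\be/d$. We find
\begin{multline*}
\tfrac1n\ln\Ex\E^{\la V_N+\mu(N-n)}
=\E^\nu-1-\nu+\tfrac\be d\la(\E^{\al\nu}-1)-a\la(1-\E^{-\nu/d})\\
+\tfrac12\si^2\la^2+o(\la^2)=\tfrac12(\si^2+\de^2)\la^2+o(\la^2)\,,
\end{multline*}
since the terms in $\la\nu$ cancel for $a=\al\be$. By Chebyshev's inequality,
applied for both signs of $\nu$,
\[
\Ex\bigl(\E^{\la V_N};\,|N-n|>\de|\la|n\bigr)\le
\exp\bigl(\tfrac12(\si^2-\de^2)n\la^2+o(n\la^2)\bigr)\,.
\]
This is negligible compared with $\Ex\E^{\la V_N}$. For the other values of $N$
we use \eqref{8.3}, and conclude that
\[
\tfrac12\si^2n\la^2\le\tfrac1p\psi_n(p\la)+C\de n\la^2+o(n\la^2)\,.
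\]
Replacing $\la$ by $\la/p$ and letting $\de\to0$ gives
$\liminf\psi_n(\la)/(n\la^2)\ge\si^2/(2p)$. As $p>1$ is arbitrary, Theorem
\ref{T1}(a) follows.

\medskip

\textsc{The plane}

\smallskip

Let $d=2$. We use the following part of \cite[Cor.~1.1]{Su}: along even $n$, the
variables $T_n-\Ex T_n$ converge in distribution to a centred normal law. Let
$\si^2$ be its variance. By Lemma \ref{L3.5}, $\Ex T_n=\be\sqrt n+O(1)$. So
Theorem \ref{T1}(a), with $u=\la\sqrt n$, says that
\[
q(T_n,u)\to\si_\pm^2\quad\text{as }u\to\pm\infty\,,\ u/\sqrt n\to0\,.
\]
In particular, $\Ex\exp\bigl(u(T_n-\Ex T_n)\bigr)$ is bounded in $n$ for every
fixed $u$ of large modulus. By uniform integrability, $q(T_n,u)\to\si^2$ along
even $n$ for every fixed $u\ne0$. Letting $u\to\pm\infty$ slowly enough, we get
$\si_+=\si=\si_-$. This proves Theorem \ref{T1}(b).

\end{document}
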